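\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Cg}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Approaching Carnot efficiency with photonic nonlinear Aharonov-Bohm cages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds on the Onsager matrix of a Kerr diamond chain between two Monte Carlo reservoirs. The chain has any fixed number $N\geq3$ of cells and a purely Hamiltonian bulk. Let $\gamma$ be the weak nonlinear strength and $\nu\geq\gamma$ the update rate of the reservoirs. The norm conductance is of order $\nu$ at zero flux and of order $\gamma^2/\nu$ at the Aharonov-Bohm caging flux. If one reservoir acts only on the terminal waveguide, caging lowers the energy conductance much further, to order $\gamma^2\nu$. The thermoelectric figure of merit then diverges as $\nu^{-2}$ at fixed temperature and chemical potential, whereas it stays bounded at zero flux. For $\gamma=\nu$ this costs at most a constant factor in power. The gain due to caging, previously found numerically to be about twofold, can thus be made arbitrarily large. The cause is a selection rule: the cage at the edge exchanges only photon pairs of zero total frequency with the rest of the chain.
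\end{abstract}

\maketitle

{\it Introduction--}
Lattices whose Bloch bands are all flat cannot carry linear waves, so their transport is decided by what perturbs them. The standard example is the Aharonov-Bohm (AB) cage~\cite{vidal98}, realized in diamond chains of optical waveguides~\cite{mukherjee18}. Interactions let particles leave a cage in pairs~\cite{vidal00,doucot02}, and Kerr nonlinearity couples neighboring cages when both are occupied~\cite{diliberto19,danieli21}. Stationary currents at the caging flux have been studied for interacting bosons~\cite{muraev20} and in the presence of an environment~\cite{muraev26}.

Flat bands are also natural candidates for thermoelectric conversion. The figure of merit $ZT$ diverges when heat and particle currents are proportional~\cite{kedem65}, as happens when all carriers have the same energy~\cite{mahan96}. An isolated flat band, however, does not conduct~\cite{cosco26}. Iubini and Danieli~\cite{ID} recently showed by simulation that Kerr nonlinearity offers a way out. They found that caging turns the diamond chain into an insulator at weak nonlinearity, and that it roughly doubles $ZT$ at intermediate nonlinearity. They attributed this gain to the narrowing of the bands. The law by which the currents vanish, and the largest possible gain, were left open.

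In this work we answer both questions analytically for the same Hamiltonian. First, we prove that the conductances of the caged chain vanish exactly as the square of the nonlinearity. With the contacts of Ref.~\cite{ID}, $ZT$ stays bounded in this regime. Then we restrict one reservoir to the terminal waveguide and prove that the gain in $ZT$ is unbounded, with a sharp exponent. The divergence takes place at fixed temperature and length, unlike those found at infinite temperature in Ref.~\cite{iubini23} and at infinite length in Ref.~\cite{benenti13}.

Earlier weak-coupling analyses of oscillator chains put noise on every site~\cite{dymov16,bernardin15}. For noise at the ends only, control theory has been used to prove positive entropy production~\cite{epr99} and functional inequalities~\cite{lu26}. Here we combine control theory with resonant averaging to obtain the order of magnitude of the conductances.

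{\it Model--}
We consider $N\geq3$ cells with fields $\psi=(a_n,b_n,c_n)_{n=1}^N$, open ends ($c_{N+1}=0$) and Hamiltonian $H=H_0+\gamma H_4$, where $\gamma>0$ and
\begin{equation}
H_0=\sum_{n}\left[a_n^*(c_n+c_{n+1})+b_n^*(c_n+e^{i\phi}c_{n+1})+\text{c.c.}\right],\qquad
H_4=\frac12\sum_n\left[|a_n|^4+|b_n|^4+|c_n|^4\right].
\end{equation}
The dynamics $i\dot\psi=\partial H/\partial\psi^*$ conserves $H$ and the norm $A=\|\psi\|^2$. We call the sites $c_n$ hubs.

Set $p_n=(a_n+b_n)/\sqrt2$ and $f_n=(a_n-b_n)/\sqrt2$. At $\phi=\pi$, $H_0$ splits into disconnected cages with hopping $\sqrt2$~\cite{ID}. These are an edge dimer $\Cg_1=\{c_1,p_1\}$, trimers $\Cg_n=\{f_{n-1},c_n,p_n\}$ for $2\leq n\leq N$, and a single site $\Cg_{N+1}=\{f_N\}$. The dimer has normal modes $z_{1\pm}$ of frequencies $\pm\sqrt2$, and each trimer has modes $z_{n\pm},z_{n0}$ of frequencies $\pm2,0$. In terms of these,
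\begin{equation}
p_1=\frac{z_{1+}+z_{1-}}{\sqrt2},\qquad
p_n=\frac{z_{n+}+z_{n-}}{2}+\frac{z_{n0}}{\sqrt2},\qquad
f_{n-1}=\frac{z_{n+}+z_{n-}}{2}-\frac{z_{n0}}{\sqrt2}.
\label{modes}
\end{equation}
The only term of $H_4$ that couples $\Cg_n$ to $\Cg_{n+1}$ is
\begin{equation}
W_n=\tfrac14\left(p_n^{*2}f_n^2+\text{c.c.}\right)+|p_n|^2|f_n|^2 .
\label{W}
\end{equation}

Each reservoir acts at Poisson times of rate $\nu$. It proposes independent shifts, uniform in $[-\epsilon,\epsilon]$, of the real and imaginary parts of its contact fields. It accepts them by the Metropolis rule for its own inverse temperature and chemical potential. This is the Poisson version of the reservoirs of Ref.~\cite{ID}. The right contact is always the cell $(a_N,b_N,c_N)$. On the left we compare the {\it cell contact} $(a_1,b_1,c_1)$ of Ref.~\cite{ID} with the {\it hub contact}, which is $c_1$ alone.

{\it Equilibrium--}
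Equal reservoirs preserve the distribution $\mathcal P\propto e^{-K}$, where $K=\beta H-mA$ and $m=\beta\mu$. We write $\av{\cdot}$ for its average. Throughout, we fix
\begin{equation}
\beta>0,\qquad \mu<-2\sqrt2 ,
\end{equation}
so that $\mu$ lies below the linear spectrum at every flux. This includes the working point $\beta=0.32$, $m=-1$ of Ref.~\cite{ID}. The function $K$ is even, and is the sum of a positive quadratic form and a convex function. By the Brascamp-Lieb inequality~\cite{BL}, the absolute moments of order at least one of each real field component are then at most their Gaussian ($\gamma=0$) values. In particular they are bounded uniformly in $\gamma$ and $N$.

{\it Transport--}
We now shift the parameters of the left reservoir to $m+\xi_a$ and $\beta-\xi_h$. To first order in $\xi=(\xi_a,\xi_h)$, the norm and energy currents are
\begin{equation}
j_a=L_{aa}\xi_a+L_{ah}\xi_h,\qquad j_h=L_{ha}\xi_a+L_{hh}\xi_h .
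\end{equation}
Precisely, we switch the bias on at $t=0$ and average the currents from the left reservoir with the weight $se^{-st}$. All results hold uniformly for $0<s\leq\gamma^2\nu$. They therefore hold for the stationary response, by which we mean any limit point as $s\to0$. As in Ref.~\cite{ID}, the norm conductance, heat conductance, Seebeck coefficient and figure of merit are
\begin{equation}
\sigma=\beta L_{aa},\qquad \kappa=\beta^2\frac{\det L}{L_{aa}},\qquad
S=\beta\frac{L_{ah}}{L_{aa}}-m,\qquad
ZT=\frac{\sigma S^2}{\beta\kappa}=\frac{(L_{ah}-\mu L_{aa})^2}{\det L}.
\end{equation}
Conductivities carry an extra factor $N$, which cancels in $S$ and $ZT$.

Our main result is the following. Fix $N,\beta,\mu,\epsilon,\phi$ and any $\nu_{\max}$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants that depend only on these parameters. There is $\gamma_0>0$ such that, for $0<\gamma\leq\gamma_0$, $\gamma\leq\nu\leq\nu_{\max}$ and all $\xi\neq0$,
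\begin{align}
\xi\cdot L\xi&\asymp \nu\,(\xi_a^2+\xi_h^2) &&\text{for $\phi=0$, either contact,}\label{R1}\\
\xi\cdot L\xi&\asymp \frac{\gamma^2}{\nu}\,(\xi_a^2+\xi_h^2) &&\text{for $\phi=\pi$, cell contact,}\label{R2}\\
\xi\cdot L\xi&\asymp \frac{\gamma^2}{\nu}\,(\xi_a^2+\nu^2\xi_h^2) &&\text{for $\phi=\pi$, hub contact.}\label{R3}
\end{align}
Equation~\eqref{R1} also holds for all $\phi\in(-\pi,\pi)$, except possibly for isolated values. The constants in the upper bounds do not depend on $N$. The proofs are in the Supplemental Material. They assume neither chaos, nor local equilibrium, nor a kinetic closure.

Equations~\eqref{R1} and \eqref{R2} establish the conductor-insulator switch seen in Ref.~\cite{ID} and give its contrast:
\begin{equation}
\sigma(\pi)/\sigma(0)\asymp(\gamma/\nu)^2 .
\end{equation}
In each of these two cases, all entries of $L$ are at most of order $\sqrt{\det L}$. Hence $ZT$ is bounded, however weak the nonlinearity and the contacts are within the stated range.

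The hub contact behaves differently. At $\phi=\pi$ the matrix $L$ is symmetric, so Eq.~\eqref{R3} gives $L_{aa}\asymp\gamma^2/\nu$, $L_{hh}\asymp\gamma^2\nu$, $L_{ah}=O(\gamma^2)$ and $\det L\asymp\gamma^4$. As $\nu\to0$, uniformly in $0<\gamma\leq\nu$, we obtain
\begin{equation}
\sigma\asymp\frac{\gamma^2}{\nu},\qquad \kappa\asymp\gamma^2\nu,\qquad S=-m+O(\nu),\qquad ZT\asymp\frac1{\nu^2}.
\label{ZT}
\end{equation}
Tuning the flux of this device from $0$ to $\pi$ therefore multiplies $ZT$ by at least a constant times $\nu^{-2}$. The maximal efficiency $\eta$ approaches the Carnot value $\eta_C$:
\begin{equation}
1-\frac{\eta}{\eta_C}=\frac{2}{\sqrt{1+ZT}+1}\asymp\nu .
\end{equation}
For $\gamma=\nu$ the power factor is $\sigma S^2\asymp\nu$. The uncaged chain with the same contacts has $\sigma S^2=O(\nu)$, so caging loses at most a constant factor in power.

The mechanism can be read from Eq.~\eqref{W}. All transport passes through $W_1$, which is quadratic in each of the two cages it joins. Quadratic expressions oscillate at frequencies $\{0,\pm2\sqrt2\}$ in the dimer and $\{0,\pm2,\pm4\}$ in the trimer. Only zero is common to both sets. The only resonant terms that transfer anything are thus
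\begin{equation}
\tfrac18\,z_{1+}^*z_{1-}^*\left(z_{20}^2+z_{2+}z_{2-}\right)+\text{c.c.}
\label{pair}
\end{equation}
They move pairs with zero total energy, so each unit of norm carries the same heat $-\mu$. The cell contact acts on $f_1\in\Cg_2$ and bypasses this filter.

Band narrowing alone does not give this divergence. Two equally transmitting narrow channels at frequencies $\pm\omega$, with Rayleigh-Jeans occupations, have the finite Landauer value $ZT=\mu^2/\omega^2$. Opposite norm currents in the two channels still carry heat. The process \eqref{pair} forces the two currents to be equal.

{\it Discussion and perspectives--}
We have shown that at weak nonlinearity AB caging (i) suppresses the norm conductance by a factor of order $(\gamma/\nu)^2$, and (ii) raises $ZT$ by an unbounded factor if one reservoir is attached to the terminal hub. No change to the lattice is needed, because the filter is the cage formed by its open end.

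These are linear-response results for chains of fixed length. The constants in the lower bounds, and $\gamma_0$, are not explicit and may depend on $N$. We make no claim on the limit $N\to\infty$ at fixed $\gamma$, or on the value of $ZT$ at $\gamma\approx1$. A natural next step is a chain with alternating hub couplings. There the same selection rule holds at every junction, and the enhancement may become a bulk property.

{\it Data availability--}
This work is analytical, and no data were generated.

\clearpage
\section{Supplemental Material}

Below, $C$ denotes constants independent of $\gamma,\nu,s,\xi$, and $\|\cdot\|_p$ is the norm of $L^p(\mathcal P)$. The Hamiltonian time derivative is $\D g=\{g,H\}=\D_0g+\gamma\D_4g$. It is skew-adjoint in $L^2(\mathcal P)$.

We identify vector fields with first-order operators $Y=\sum_jY_j\partial_j$ in real coordinates. A field is {\it along} a set of variables if its other components vanish; its coefficients may depend on all variables. We define
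\begin{equation}
\partial_j^\dagger=-\partial_j+\partial_jK,\qquad \delta Y=\sum_j\partial_j^\dagger Y_j,\qquad\text{so that}\qquad \av{Yg}=\av{g\,\delta Y}.
\end{equation}
The operators $\partial_j^\dagger$ commute. Hence, for every antisymmetric matrix of functions $B_{ij}$,
\begin{equation}
\delta\Big(\sum_{ij}(\partial_j^\dagger B_{ij})\,\partial_i\Big)=0 .
\label{curl}
\end{equation}
We write $\delta_0$ for $\delta$ at $\gamma=0$. The Hamiltonian field of $g$ is $X_g=\{g,\cdot\}$. If $g$ is invariant under a global phase rotation, then
\begin{equation}
\D g=\beta^{-1}\delta X_g .
\label{ham}
\end{equation}

\section{Linear response and estimates at the contacts}

Let $\M_L,\M_R$ be the equilibrium generators of the reservoirs. They are self-adjoint, with $0\leq-\M_{L,R}\leq2\nu$. Their Dirichlet forms are $\E_{L,R}(g,g')=-\av{g\M_{L,R}g'}$, and $\E(g)=\E(g,g)$.

Put $Q=\xi_aA+\xi_hH$. The biased left reservoir preserves $e^Q\mathcal P$. To first order, the density $\mathcal P(1+F_t)$ therefore obeys $\partial_tF_t+\D F_t=\M_L(F_t-Q)+\M_RF_t$, with $F_0=0$. The average $F=s\int_0^\infty e^{-st}F_t\,dt$ is the unique $L^2$ solution of
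\begin{equation}
sF+\D F=\M_L\Psi+\M_RF,\qquad \Psi=F-Q .
\label{res}
\end{equation}
The currents are $j_a=-\E_L(A,\Psi)$ and $j_h=-\E_L(H,\Psi)$. Pairing Eq.~\eqref{res} with $F$ gives
\begin{equation}
G:=\xi\cdot L\xi=-\E_L(Q,\Psi)=\E_L(\Psi)+\E_R(F)+s\|F\|_2^2 .
\label{G}
\end{equation}

Only the terms of $Q$ that touch the contact contribute to $\E_L(Q)$, so $\E_L(Q)\leq C\nu|\xi|^2$. By Cauchy-Schwarz, $G\leq\E_L(Q)$ and all entries of $L$ are $O(\nu)$. This proves the upper bound in Eq.~\eqref{R1}.

For a second bias $\xi'$, with associated $Q'$, we have
\begin{equation}
\xi'\cdot L\xi=\E_L(Q',Q)-\av{(\M_LQ')\,(s+\D-\M_L-\M_R)^{-1}\M_LQ}.
\end{equation}
At $\phi=0,\pi$ the map $\psi\to\psi^*$ reverses $\D$ and preserves $A$, $H$ and $\M_{L,R}$. Thus $L$ is symmetric.

The reservoirs enter the rest of the proof through three estimates:
\begin{align}
|\av{F\,\D g}|=|\av{\Psi\,\D g}|&\leq C\|g\|_2\sqrt{\nu G},\label{E1}\\
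|\av{\Psi\,\delta Y}|&\leq C\|\delta Y\|_4\sqrt{G/\nu}\quad\text{for $Y$ along the left contact},\label{E2}\\
|\av{F\,\delta Y}|&\leq C\|\delta Y\|_4\sqrt{G/\nu}\quad\text{for $Y$ along the right contact}.\label{E3}
\end{align}
Here $g$ and $Y$ are smooth, with derivatives of polynomial growth.

To prove Eq.~\eqref{E1}, note that $\av{Q\D g}=0$. Equation~\eqref{res} gives $\av{F\D g}=s\av{gF}+\E_L(g,\Psi)+\E_R(g,F)$. Now apply Cauchy-Schwarz, Eq.~\eqref{G} and $s\leq C\nu$.

To prove Eq.~\eqref{E2}, let $x\in\mathbb R^d$ be the contact variables and $\varrho(x)$ their density conditioned on all the others. This density is log-concave. Its maximum $\varrho_{\max}$ has bounded moments, because $\varrho_{\max}\leq\int|\partial_1\cdots\partial_d\varrho|\,dx$, which is the conditional mean of the modulus of a polynomial. The form $\E_L(\Psi)$ is a constant times $\nu\av{I}$, where
\begin{equation}
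I=\iint_{|x-x'|_\infty\leq\epsilon}|\Psi(x)-\Psi(x')|^2\min\{\varrho(x),\varrho(x')\}\,dx\,dx' .
\end{equation}
Divide the segment from $x$ to $x'$ into $k=\lceil|x-x'|_\infty/\epsilon\rceil$ equal steps, with endpoints $x_i$. Then $|\Psi(x)-\Psi(x')|^2\leq k\sum_i|\Psi(x_i)-\Psi(x_{i+1})|^2$. Log-concavity gives $\varrho(x)\varrho(x')\leq\varrho_{\max}\min\{\varrho(x_i),\varrho(x_{i+1})\}$. Also $dx\,dx'=k^d\,dx_i\,dx_{i+1}$. Therefore
\begin{equation}
\iint k^{-d-4}|\Psi(x)-\Psi(x')|^2\varrho(x)\varrho(x')\,dx\,dx'\leq\varrho_{\max}\,I\sum_{k\geq1}k^{-2}.
\end{equation}
Since $\delta Y$ has zero conditional mean, $\av{\Psi\delta Y}$ is the average of $\iint\delta Y(x)[\Psi(x)-\Psi(x')]\varrho(x)\varrho(x')\,dx\,dx'$. Cauchy-Schwarz with the weight $\varrho_{\max}k^{d+4}$, whose second moment is bounded, gives Eq.~\eqref{E2}. The proof of Eq.~\eqref{E3} is the same.

\section{Carrying the estimates into the chain}

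In this section $\phi=\pi$. We extend Eq.~\eqref{E2} by commutators, in the spirit of H\"ormander~\cite{hormander}. Polynomials may have complex coefficients and may depend polynomially on $\gamma$. Those used in the upper bounds involve a bounded number of sites, so the constants there do not depend on $N$.

We say that a field $Y$ has {\it order} $k\in\{0,1\}$ if, for every polynomial $w$,
\begin{equation}
|\av{\Psi\,\delta(wY)}|\leq C_w\,\gamma^{-k}\sqrt{G/\nu}.
\label{order}
\end{equation}
At fixed $N$, the same proofs allow $w$ to contain a smooth compactly supported factor. Integration by parts gives
\begin{equation}
\delta(w[Y,Y'])=\delta\big(\delta(wY)\,Y'\big)-\delta\big(\delta(wY')\,Y\big),\qquad
\delta(w[\D,Y])=\D\,\delta(wY)-\delta\big((\D w)Y\big).
\label{comm}
\end{equation}
Together with Eq.~\eqref{E1}, this shows that polynomial fields of order $k$ are closed under commutators with each other and with $\D$. Let $\mathfrak h_k$ be the set of polynomials $g$ such that $X_g$ has order $k$. It is closed under sums, products, complex conjugation, Poisson brackets and $\D$. By Eq.~\eqref{E2}, $\mathfrak h_0$ contains the variables of the left contact.

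\subsection{The first two cages}

Since $i\D c_1=\sqrt2p_1+\gamma|c_1|^2c_1$, we have $p_1\in\mathfrak h_0$. So all polynomial fields along $\Cg_1$ have order $0$. For the cell contact also $f_1\in\mathfrak h_0$. The equations for $f_1$ and $c_2$ then give $c_2,p_2\in\mathfrak h_0$, so fields along $\Cg_2$ have order $0$ too.

For the hub contact, write $f=f_1$ and $c=c_2$. The equation for $p_1$ gives $\gamma(f^2p_1^*+2p_1|f|^2)\in\mathfrak h_0$. Brackets with $p_1$ and $p_1^*$ show that $f^2,|f|^2,f^{*2}\in\mathfrak h_1$.

Next, $i\D f^2$ equals $2\sqrt2fc$ plus a polynomial in these quadratics and in $\Cg_1$. Hence $fc\in\mathfrak h_1$. The brackets $\{fc,f^{*2}\}$, $\{fc,f^*c\}$ and $\{fc,f^*c^*\}$ then yield all quadratics in $f,c$ and their conjugates.

In the same way, $\D(fc)$ yields $fp_2\in\mathfrak h_1$, and brackets yield all quadratics in the six real coordinates $x$ of $\Cg_2$. Finally,
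\begin{equation}
2x_ix_jX_{x_l}=x_iX_{x_jx_l}+x_jX_{x_ix_l}-x_lX_{x_ix_j}.
\end{equation}
Thus {\it every field $x_ix_j\,\partial/\partial x_l$ has order $1$}.

\subsection{Two facts about divergences}

{\it (A) If $Y$ is a polynomial field along a union of cages and $\delta Y$ is divisible by $\gamma$, then $\delta Y=\gamma\,\delta Y'$ for a polynomial field $Y'$ along the same cages.}

Let $Y^0$ be the value of $Y$ at $\gamma=0$, so that $\delta_0Y^0=0$. Let $t_j$ denote the commuting operators $\partial_j^\dagger|_{\gamma=0}$ of these cages, and treat the other variables as parameters. The Hermite expansion writes each polynomial uniquely as $y(t)1$. The condition on $Y^0$ becomes the polynomial identity $\sum_it_iy_i=0$. Its solutions are $y_i=\sum_jt_jb_{ij}$ with $b$ antisymmetric. Thus $Y_i^0=\sum_jt_jB_{ij}$ for antisymmetric polynomials $B_{ij}$. Subtracting the field in Eq.~\eqref{curl} from $Y$ leaves $\delta Y$ unchanged and makes $Y$ divisible by $\gamma$.

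\medskip
{\it (B) Let $r=\delta Y$, with $Y$ a polynomial field along $\Cg_1\cup\Cg_2$. If $r$ is even in $x$ and vanishes at $x=0$, then $|\av{\Psi r}|\leq C\gamma^{-1}\sqrt{G/\nu}$.}

The function $K$ is even in $x$, which is the local $\mathbb Z_2$ symmetry of Ref.~\cite{doucot02}. By symmetrizing, we may take $Y=Y^{(1)}+Y^{(2)}$, where $Y^{(1)}$ is along $\Cg_1$ with even coefficients and $Y^{(2)}$ is along $\Cg_2$ with odd coefficients. Let $Mx$ be the part of $Y^{(2)}$ linear in $x$. The condition at $x=0$ reads $\operatorname{tr}M=\delta Y^{(1)}|_{x=0}$.

Set $Y^{(3)}=\frac16(\delta Y^{(1)})\,x\cdot\partial_x$. Then
\begin{equation}
\delta Y^{(3)}=\frac16\sum_{j\in\Cg_1}\partial_j^\dagger\Big(\sum_{i\in\Cg_2}\partial_i^\dagger\big(x_iY_j^{(1)}\big)\Big).
\end{equation}
So both $\delta Y^{(1)}$ and $\delta Y^{(3)}$ come from fields along $\Cg_1$, which have order $0$.

The remaining field $Y^{(2)}-Y^{(3)}$ is a traceless linear field $V$ plus terms at least quadratic in $x$. The latter have order $1$. For $B_{ij}=(V_ix_j-V_jx_i)/6$ we have $\sum_j\partial_jB_{ij}=V_i$. Equation~\eqref{curl} then gives $\delta V=\delta\big(\sum_{ij}B_{ij}(\partial_jK)\partial_i\big)$. This last field is also at least quadratic in $x$, which proves (B).

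\section{Upper bounds at the caging flux}

Let $n=1$ for the hub contact and $n=2$ for the cell contact. Let $Q^{(n)}=\xi_aA^{(n)}+\xi_hH^{(n)}$ collect the terms of $Q$ that involve only $\Cg_1,\dots,\Cg_n$. Then $Q-Q^{(n)}$ does not depend on the left contact, and $Q^{(n)}$ does not depend on the right one. Pairing Eq.~\eqref{res} with $Q^{(n)}$ gives
\begin{equation}
G=s\av{Q^{(n)}F}-\av{\Psi\,\D Q^{(n)}}\leq C|\xi|\gamma\sqrt{\nu G}+|\av{\Psi\,\D Q^{(n)}}|,
\label{cut}
\end{equation}
where we used $s\leq\gamma^2\nu$. The current $\D Q^{(n)}$ is divisible by $\gamma$. By Eq.~\eqref{ham} and (A), it equals $\gamma\,\delta Y$ with $Y$ of order $0$. Hence
\begin{equation}
|\av{\Psi\,\D A^{(n)}}|+|\av{\Psi\,\D H^{(n)}}|\leq C\gamma\sqrt{G/\nu}.
\label{crude}
\end{equation}
This proves the upper bound in Eq.~\eqref{R2}.

For the hub contact we improve the estimate of the energy current. As in Ref.~\cite{DRH}, we write nonresonant terms as time derivatives. Facts (A) and (B) then control the remainder uniformly as $s\to0$.

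\subsection{First order}

Write $H^{(1)}=H_0^{(1)}+\gamma H_4^{(1)}$. Decompose $W_1=\sum W_{\alpha\alpha'}$ into terms that oscillate as $e^{-i\alpha t}$ under the linear flow of $\Cg_1$ and as $e^{-i\alpha't}$ under that of $\Cg_2$. Here $\alpha\in\{0,\pm2\sqrt2\}$ and $\alpha'\in\{0,\pm2,\pm4\}$. Thus $\alpha+\alpha'\neq0$ whenever $\alpha\neq0$, and
\begin{equation}
U=-\sum_{\alpha\neq0,\;\alpha'}\frac{\alpha}{\alpha+\alpha'}W_{\alpha\alpha'}
\end{equation}
solves $\D_0U=\{H_0^{(1)},W_1\}$. It follows that
\begin{equation}
\D H^{(1)}=\gamma\D U+\gamma^2R,\qquad R=\{H_4^{(1)},W_1\}-\{U,H_4\}.
\label{first}
\end{equation}
The polynomial $R$ is phase invariant, even in $x$, and zero at $x=0$. It is odd under $\psi\to\psi^*$, since it consists of brackets of functions that are even under this map.

\subsection{Second order}

Let $\bar R$ be the average of $R$ over $\Cg_1$ in the Gaussian ($\gamma=0$) distribution. This average annihilates $U$. It therefore annihilates the bracket of $U$ with every term of $H_4$ that does not involve $\Cg_1$. So $\bar R$ is a phase-invariant polynomial in $x$ alone, with terms of degree two and four.

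We claim that $\bar R$ has no zero-frequency part. Its quadratic zero-frequency terms are multiples of $|z_{2j}|^2$. Its quartic terms come from $\{U,W_1\}$, and each is a product of two frequency components of $f_1^2$, $f_1^{*2}$ or $|f_1|^2$. If such a product is phase invariant and has zero frequency, its two factors are complex conjugates. By Eq.~\eqref{modes} they have real coefficients, so the product is even under $\psi\to\psi^*$. The zero-frequency part of $\bar R$ is thus both even and odd, and it vanishes.

Consequently $\bar R=\D_0U'$ for a phase-invariant polynomial $U'(x)$. The Hermite expansion in $\Cg_1$ gives $R-\bar R=\delta_0Z$, where $Z$ is along $\Cg_1$, even in $x$, and zero at $x=0$. We obtain the exact identity
\begin{equation}
\D H^{(1)}=\D(\gamma U+\gamma^2U')+\gamma^2\delta Z+\gamma^3R',\qquad R'=-\beta ZH_4-\{U',H_4\}.
\end{equation}
By this identity and Eq.~\eqref{ham}, $\gamma^3R'$ has the form $\delta Y$ with $Y$ along $\Cg_1\cup\Cg_2$. Applying (A) three times shows the same for $R'$. Since $R'$ is even in $x$ and zero at $x=0$, (B) applies to it. We bound the other two terms by Eqs.~\eqref{E1} and \eqref{order}, and find
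\begin{equation}
|\av{\Psi\,\D H^{(1)}}|\leq C\gamma\sqrt{\nu G}+C\gamma^2\sqrt{G/\nu}\leq C\gamma\sqrt{\nu G},
\end{equation}
because $\gamma\leq\nu$. With Eqs.~\eqref{cut} and \eqref{crude}, this gives $\sqrt G\leq C\gamma\nu^{-1/2}(|\xi_a|+\nu|\xi_h|)$. This is the upper bound in Eq.~\eqref{R3}.

\section{Driving the chain from its contacts}

From now on the constants may depend on $N$, and $\gamma$ is small. We test $F$ along solutions of the auxiliary equation
\begin{equation}
\dot\psi=-i\frac{\partial H}{\partial\psi^*}+\gamma(u_L+u_R),\qquad u_L+u_R=\sum_\Omega v_\Omega(\gamma t)\,e^{-i\Omega t}.
\label{drive}
\end{equation}
The drives $u_{L,R}$ are supported on the two contacts. The sum runs over the eigenvalues of the hopping matrix $\hat h$, and the $v_\Omega$ are piecewise constant. This flow preserves volume.

We attach to it a vector $q$ of integrated currents. For $\phi=\pi$, we take $q=\int\D A^{(1)}dt$ with the hub contact and $q=\int(\D A^{(2)},\D H^{(2)})\,dt$ with the cell contact. For $\phi\neq\pi$, $q$ is absent.

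In the variables $z=e^{i\hat ht}\psi$ and $\tau=\gamma t$, the equations for $y=(z,q)$ are polynomial in $y$ and $\gamma$, with coefficients that are trigonometric polynomials in $\tau/\gamma$. Solutions are bounded on bounded $\tau$ intervals, because only the drive changes the norm. By Gronwall's inequality, their derivatives of any fixed order in the initial data and drive amplitudes are bounded uniformly in $\gamma$.

We apply the averaging theorem~\cite{SVM} to these equations together with their linearization. It states that, as $\gamma\to0$, solutions and their first derivatives converge locally uniformly to those of the system averaged over the fast time:
\begin{equation}
\frac{dy}{d\tau}=X(y)+\sum_jv_j(\tau)\,e_j .
\label{avg}
\end{equation}
Here $X$ contains the resonant terms. The constant fields $e_j$ span the complex multiples of the projections of contact sites on the eigenspaces of $\hat h$.

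Let $\mathcal O$ be the open set of $z$ at which the $e_j$, and their iterated commutators with $X$ and the $e_j$, span all directions of $y$. These fields do not depend on $q$.

\subsection{The basic inequality}

For a path of duration $t_f$, let $J=\gamma\int_0^{t_f}u_L\cdot\nabla Q\,dt$ be the amount of $Q$ injected on the left.

\medskip
{\it (C) Let $Y$ be a fixed smooth field with compact support in $\mathcal O\neq\emptyset$, and let $\zeta$ be a vector in $q$ space with $|\zeta|\leq1$. For small $\gamma$ there is a signed measure $\varpi$, of total variation at most $C$, on paths of Eq.~\eqref{drive} with $|\psi|,|u_{L,R}|\leq C$ and $t_f\leq C/\gamma$, such that}
\begin{gather}
\int[g(\psi_0)-g(\psi_{t_f})]\,d\varpi=\av{g\,\delta Y}\quad\text{\it for all }g\in L^2(\mathcal P),\qquad \int q\,d\varpi=\zeta,\label{C1}\\
\Big|\av{F\,\delta Y}+\int J\,d\varpi\Big|\leq C\Gamma,\qquad \Gamma:=\frac{\sqrt{\nu G}}{\gamma}.\label{C2}
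\end{gather}

{\it Step 1: a regular drive.} This is the accessibility argument of Ref.~\cite{SJ}. Fix a starting point in $\mathcal O$. Consider all drives and durations for which the solution of Eq.~\eqref{avg} stays in $\mathcal O$. The derivative of the endpoint with respect to the drive has as its range the span of the $e_j$, transported from all earlier times. Choose a drive for which this range has maximal dimension.

Let a covector at the endpoint annihilate the range. By maximality, it also annihilates the $e_j$ pulled back along any short continuation of the drive. Differentiate in the durations of the constant pieces of the continuation. This shows that the covector annihilates all the iterated commutators, so it is zero.

Hence there is a finite-dimensional family of drives, with parameter $\theta$, for which $\theta\mapsto(\psi_{t_f},q)$ has a surjective derivative. By averaging, this holds for the exact flow too, with a bounded right inverse, for all small $\gamma$ and all $(\psi_0,\theta)$ in a fixed neighborhood.

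{\it Step 2: the measure.} We integrate by parts in the drive, as in Ref.~\cite{bismut}. By a partition of unity, assume that $Y$ is supported in such a neighborhood. Take smooth bumps $\rho(\theta)$ and $\rho'(\psi_0)$ of unit integral, supported there. Define a field $\mathcal V$ on $(\psi_0,\theta)$ space as follows. Its $\psi_0$ component is $\rho\mathcal PY$. Its $\theta$ component is chosen, using the right inverse, so that $\mathcal V\psi_{t_f}=0$ and $\mathcal Vq=\zeta\rho\rho'$.

Let $\varpi$ have density $-\operatorname{div}\mathcal V$. This density has compact support and is bounded in $C^1$, uniformly in $\gamma$. Integration by parts gives Eq.~\eqref{C1}.

{\it Step 3: the estimate.} For smooth $F$, the chain rule gives
\begin{equation}
F(\psi_{t_f})-F(\psi_0)-J=\int_0^{t_f}\left[\D F+\gamma u_L\cdot\nabla\Psi+\gamma u_R\cdot\nabla F\right](\psi_t)\,dt .
\end{equation}
Let $g_{t,\theta}\mathcal P$ be the density of $\varpi$ at fixed $\theta$, transported to time $t$. The functions $g_{t,\theta}$ are supported in a fixed ball and bounded in $C^1$, because $e^{-i\hat ht}$ is unitary. Integrating against $\varpi$, we get
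\begin{equation}
-\av{F\delta Y}-\int J\,d\varpi=\int d\theta\int_0^{t_f}dt\left[-\av{F\D g_{t,\theta}}+\gamma\av{\Psi\,\delta(g_{t,\theta}u_L)}+\gamma\av{F\,\delta(g_{t,\theta}u_R)}\right].
\end{equation}
Both sides are continuous in $F\in L^2$, so the identity holds for the solution of Eq.~\eqref{res}. By Eqs.~\eqref{E1}--\eqref{E3}, the right side is at most $C\gamma^{-1}(\sqrt\nu+\gamma/\sqrt\nu)\sqrt G\leq C\Gamma$. This proves (C).

\subsection{The set $\mathcal O$ at $\phi=\pi$}

Let $\mathcal S$ be the span of the $e_j$ and their iterated commutators, with complex rational functions of $z,z^*$ as coefficients. It is closed under conjugation, under commutators, and under $[X,\cdot]$. If $\mathcal S$ contains every coordinate field, then $\mathcal O$ is open and dense.

The left drive gives the coordinate fields of $\Cg_1,\dots,\Cg_n$, with $n=1$ or $2$ as above. The right drive gives those of $\Cg_N$ and $\Cg_{N+1}$.

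Suppose that $\mathcal S$ contains those of $\Cg_l,\dots,\Cg_{N+1}$, where $n+2\leq l\leq N$. Differentiate $X$ with respect to the pairs $(z_{l+},z_{l+})$, $(z_{l-},z_{l-})$ and $(z_{l+},z_{l0})$. The results lie in $\mathcal S$. They have no $q$ component, since the currents depend only on $\Cg_n$ and $\Cg_{n+1}$. Their only components not already in $\mathcal S$ come from the resonant part of $p_{l-1}^{*2}f_{l-1}^2$. By Eq.~\eqref{modes}, they are nonzero multiples of
\begin{equation}
z_+^*\partial_{z_+},\qquad z_-^*\partial_{z_-},\qquad z_0^*\partial_{z_+}+z_+^*\partial_{z_0},
\end{equation}
where the modes are those of $\Cg_{l-1}$. So the coordinate fields of $\Cg_{l-1}$ lie in $\mathcal S$. By induction, this holds for every cage.

Four derivatives of $X$ now extract the coefficient of any monomial in the averaged currents. For the hub contact, the monomial $z_{1+}^*z_{1-}^*z_{20}^2$ of Eq.~\eqref{pair} gives $\partial_q$. For the cell contact, $z_{20}^{*2}z_{30}^2$ and $z_{2+}^{*2}z_{3+}^2$ give the independent directions $(1,0)$ and $(1,2)$. Thus $\mathcal O$ is open and dense in both cases.

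\subsection{The set $\mathcal O$ at $\phi\neq\pi$}

The restriction of $\hat h^2$ to the hubs is positive definite and tridiagonal, with off-diagonal entries of modulus $|1+e^{i\phi}|\neq0$. Its eigenvalues are therefore simple, and its eigenvectors do not vanish at either end. So $\hat h$ has $2N$ simple eigenvalues $\pm\omega_k\neq0$. Their eigenvectors $\varphi_{\pm k}$ do not vanish at $c_1$ or $a_N$, and we choose them equal on the $a$ and $b$ sites. The drive at $c_1$ gives the coordinate fields of all these modes.

There remains the flat-band component $\psi^\flat$ of the field. It lives on the $a$ and $b$ sites and has $N$ coordinates $w_n$. The resonant terms of $H_4$ that contain $z_kz_{-k}$ and some $w_n^*$ add up to a nonzero multiple of $z_kz_{-k}P_k(w^*)$, where
\begin{equation}
P_k(w^*)=\sum_{\text{sites }r}\varphi_k(r)^2\,\psi^\flat(r)^{*2}.
\end{equation}
The flat-band part of $\partial_{z_k}\partial_{z_{-k}}X$ is thus proportional to $\sum_n(\partial P_k/\partial w_n^*)\,\partial_{w_n}$. Hence $\mathcal O$ contains the set where $\Delta(w^*)=\det(\partial P_k/\partial w_n^*)\neq0$.

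At $\phi=0$ we have $w_n=f_n$, and $c_1,p_1,\dots,c_N,p_N$ form a uniform chain. Therefore
\begin{equation}
P_k\propto\sum_{n=1}^N\Big[1-\cos\frac{4\pi nk}{2N+1}\Big]f_n^{*2},\qquad k=1,\dots,N .
\end{equation}
The matrix in brackets is invertible. Indeed, a relation among its columns would extend by evenness to all $k$ modulo $2N+1$, contradicting the independence of distinct characters. So $\Delta(1,\dots,1)\neq0$.

The eigenvectors and the basis of the flat band can be chosen analytic in $\phi\in(-\pi,\pi)$. Thus $\Delta(1,\dots,1)$ vanishes at most at isolated fluxes.

\section{Lower bounds}

\subsection{Caging flux, cell contact}

Along a driven path, $J=Q^{(2)}(\psi_{t_f})-Q^{(2)}(\psi_0)-\xi\cdot q$. Apply (C) with $Y=0$ and $\zeta=\xi/|\xi|$. This gives $|\xi|\leq C\Gamma$, which is the lower bound in Eq.~\eqref{R2}.

\subsection{Caging flux, hub contact}

Along a driven path, $dU/dt=\D U+O(\gamma)$. Equation~\eqref{first} then gives $\int_0^{t_f}\D H^{(1)}dt=O(\gamma)$, so that
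\begin{equation}
J=Q^{(1)}(\psi_{t_f})-Q^{(1)}(\psi_0)-\xi_aq+O(\gamma|\xi_h|).
\end{equation}
If $Y$ is along $\Cg_2$, then $YQ^{(1)}=0$, and (C) becomes
\begin{equation}
|\av{F\delta Y}-\xi_a\zeta|\leq C(\Gamma+\gamma|\xi_h|).
\label{hub}
\end{equation}
The choice $Y=0$, $\zeta=1$ gives $|\xi_a|\leq C(\Gamma+\gamma|\xi_h|)$.

Next take $\zeta=0$ and $Y=\chi\,(\partial_xH_0)\cdot\partial_x$. Here $\chi\geq0$ is a smooth bump supported in the part of $\mathcal O$ where $\partial_xH_0\neq0$. Since $x\neq0$ there, $Y$ is a combination of the fields $x_ix_j\partial/\partial x_l$ with smooth compactly supported coefficients. Equation~\eqref{order} gives $|\av{\Psi\delta Y}|\leq C\Gamma/\nu$.

Moreover, $\av{YQ}=\av{(F-\Psi)\delta Y}$, and $\av{YH}$ has a positive limit as $\gamma\to0$. With Eq.~\eqref{hub}, we find
\begin{equation}
|\xi_h|\leq C\left(|\xi_a|+\Gamma/\nu+\gamma|\xi_h|\right).
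\end{equation}
Insert the bound on $|\xi_a|$. For small $\gamma$ this yields $\nu|\xi_h|\leq C\Gamma$. Since $\gamma\leq\nu$, it follows that $|\xi_a|\leq C\Gamma$. These two inequalities are the lower bound in Eq.~\eqref{R3}.

\subsection{Uncaged chain}

Let $\Delta\not\equiv0$. Since $|J|\leq C|\xi|$, (C) gives
\begin{equation}
|\av{F\delta Y}|\leq C(|\xi|+\Gamma)
\label{apriori}
\end{equation}
for every fixed $Y$ with compact support in $\mathcal O$. Choose a nonzero smooth function $\chi\geq0$ of $w$ and $A$, with compact support in $\{\Delta\neq0\}$. Then $\D_0\chi=0$.

Fix a dispersive mode, with amplitude $z$, eigenvector $\varphi$ and frequency $\omega$. Let $v_L$ and $v_R$ be the vectors supported on $c_1$ and $a_N$, respectively, with $\varphi^\dagger v_{L,R}=1$. Because $\omega$ is simple, we can solve $i(\hat h-\omega)v=v_L-v_R$. Let $Y_L$, $Y_R$ and $Z$ be the real vector fields $\dot\psi=\chi zv_L$, $\dot\psi=\chi zv_R$ and $\dot\psi=\chi zv$. Then $Y_L-Y_R=[\D_0,Z]=[\D,Z]-\gamma[\D_4,Z]$. By Eq.~\eqref{comm},
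\begin{equation}
\av{Y_LQ}=-\av{\Psi\delta Y_L}+\av{F\delta Y_R}+\av{F\,\D\delta Z}-\gamma\av{F\,\delta[\D_4,Z]}.
\end{equation}
By Eqs.~\eqref{E1}--\eqref{E3} and \eqref{apriori}, the right side is at most $C\sqrt{G/\nu}+C\gamma|\xi|$ in modulus.

At $\gamma=0$ the phases of the modes are independent and uniform, and $\chi$ does not depend on the phase of $z$. The left side is therefore
\begin{equation}
2(\xi_a+\omega\xi_h)\av{\chi|z|^2}_{\gamma=0}+O(\gamma|\xi|).
\end{equation}
Taking $\omega=\omega_1$ and $\omega=-\omega_1$, we obtain $|\xi|\leq C\sqrt{G/\nu}$ for small $\gamma$. This is the lower bound in Eq.~\eqref{R1}.

Finally, the determinant of a real $2\times2$ matrix is at least that of its symmetric part. So $\det L\geq\nu^2/C$, while all entries of $L$ are $O(\nu)$. Hence $ZT$ is bounded in the uncaged chain.

\end{document}
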